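\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Unfoldings of convex polyhedra along prescribed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spanning trees of a polyhedral graph which unfold every convex realization of the graph without overlap. A Hamiltonian path is never one of them, which answers a question of O'Rourke. Conversely, we show that every Hamiltonian path unfolds some realization to a simple polygon. The proofs use a comparison theorem for planar sections, and degenerations of a polyhedron to a tetrahedron within its combinatorial type.
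\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

When a convex polyhedron is cut along a spanning tree of its edges and laid out in the plane, its faces may overlap \cite{do:book,shephard}. Malkevitch asked whether the combinatorial type of the polyhedron can rule this out. O'Rourke \cite{orourke:overlap} showed that every type has an overlapping unfolding, provided that one may choose both the shape and the tree, and asked whether the same holds when the tree must be a path. Here we settle the matter for each individual tree. In particular we answer O'Rourke's question, and obtain a new class of polyhedra which can always be unfolded.

By a \emph{convex polyhedron} $P$ we mean the boundary of a $3$-dimensional convex polytope in $\R^3$. A \emph{realization} of $P$ is a convex polyhedron together with an identification of its edge graph with that of $P$. Thus a spanning tree $T$ of this graph makes sense in every realization. The surface obtained by cutting $P$ along $T$ has an isometric immersion in $\R^2$, unique up to a rigid motion, which is the \emph{unfolding} of $P$ along $T$. The unfolding \emph{overlaps} if the images of two faces share an interior point, and is \emph{simple} if it is one-to-one. We call it \emph{expansive} if
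$$
|X-Y|\geq |x-y|
$$
whenever $X$, $Y\in\R^2$ are images of $x$, $y\in P$, where the distance on the right is measured in $\R^3$. Clearly an expansive unfolding does not overlap.

Deleting an edge $e$ from $T$ splits the vertices of $P$ into two classes. The \emph{bond} of $e$ is the set of all edges of $P$ which join one class to the other. It contains $e$ and at least two more edges. We say that $e$ is an \emph{inner edge} if neither of its ends is a leaf of $T$, and that $T$ is \emph{trihedral} if the bond of each inner edge has exactly three edges.

\begin{thm}\label{thm:main}
For a spanning tree $T$ of the edge graph of a convex polyhedron $P$, the following are equivalent:
\begin{enumerate}
\item[(i)] No realization of $P$ has an overlapping unfolding along $T$.
\item[(ii)] Every realization of $P$ has an expansive unfolding along $T$.
\item[(iii)] $T$ is trihedral.
\end{enumerate}
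\end{thm}

An unfolding along a Hamiltonian path is known as a Hamiltonian or \emph{zipper} unfolding \cite{shephard,zipper}. The second edge of such a path is an inner edge, and its bond contains at least two edges at each of the first two vertices. So the path is not trihedral, and O'Rourke's question has the following answer:

\begin{cor}\label{cor:overlap}
Every Hamiltonian path of a convex polyhedron generates an overlapping unfolding in some realization. \qed
\end{cor}

Our second result shows that combinatorics cannot force a zipper unfolding to overlap either.

\begin{thm}\label{thm:zipper}
Let $a$, $b$ be distinct vertices of a convex polyhedron $P$. Then there is a realization of $P$ in which the unfoldings along all Hamiltonian paths from $a$ to $b$ are simple.
\end{thm}

\begin{cor}\label{cor:zipper}
A convex polyhedron has a realization with a simple zipper unfolding if and only if its edge graph has a Hamiltonian path. \qed
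\end{cor}

After some preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:stars} that the unfolding is expansive when $T$ is a star, even after the gaps at its leaves have been filled with circular sectors. This stronger property survives the truncation of a leaf, as we prove in Section \ref{sec:truncation}, and so it passes to all trihedral trees. The remaining claims are reduced to the case of a tetrahedron. In Section \ref{sec:frames} we locate suitable subdivisions of the complete graph $K_4$ in the edge graph of $P$, and in Section \ref{sec:limits} we construct realizations which converge to a tetrahedron along any such subdivision. The two theorems are then proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

The question of whether every convex polyhedron has a nonoverlapping edge unfolding, known as D\"urer's problem, was posed by Shephard \cite{shephard}. It has recently been answered in the negative by Barish \cite{barish}. Few classes of polyhedra are known to be unfoldable; see \cite{do:prismatoid} for a current list, and for the case of prismatoids. On the level of combinatorial types, Ghomi \cite{ghomi} showed that a tree which is monotone in some direction generates a simple unfolding once the polyhedron is stretched in that direction. Hence every type has an unfoldable realization, as had been asked in \cite[B21]{cfg}. That result does not yield Theorem \ref{thm:zipper}. For instance, a path which visits two opposite corners of a quadrilateral face before the other two is not monotone in any realization. The overlap in \cite{orourke:overlap} is produced locally, by a short zigzag which is built into the tree.

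Two cases of the implication (iii)$\Rightarrow$(i) were known before. When $T$ is a star it has no inner edges, and we have a star unfolding, which was treated by Aronov and O'Rourke \cite{aronov}. When $P$ is a \emph{dome}, i.e., it has a base face which shares an edge with every other face, the edges off the base form a trihedral tree. This gives the volcano unfolding of \cite[Sec.\ 22.5.2]{do:book}.

\begin{note}
For further examples, start with the graph of a dome and the tree just described. Add noncrossing diagonals to the base, each joining two leaves which have a common neighbor in the tree. The bonds of the inner edges do not change, so every convex polyhedron with the resulting graph is unfoldable. A small example is a triangular prism with a tetrahedron attached to one end. It is not a dome, and has no spanning star.
\end{note}

\begin{note}
We do not know whether every spanning tree, as opposed to every Hamiltonian path, generates a simple unfolding in some realization. Also, all cuts in this work follow edges. Whether a given convex polyhedron can always be unfolded along a single arc which may cross its faces \cite{zipper} is a different problem, which we do not address.
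\end{note}

\section{Preliminaries}\label{sec:prelim}

Here we fix our notation, and state the comparison results on which the next two sections depend.

\subsection{Basic terminology}
The edge graph of $P$ is denoted by $G$. It is planar and $3$-connected, has no multiple edges, and determines the faces of $P$. The solid bounded by $P$ is $\conv(P)$. The \emph{curvature} $\kappa(v)\in(0,2\pi)$ of a vertex $v$ is $2\pi$ minus the sum of the face angles at $v$. Equivalently, it is the area of the spherical polygon spanned by the outward normals of the faces at $v$. The curvatures add up to $4\pi$. The angle between nonzero vectors $u$, $w$ is denoted by $\angle(u,w)\in[0,\pi]$.

\subsection{Gaps and marked points}
Let $v$ be a leaf of $T$, and $p$ be its neighbor in $T$. Then $v$ has a single image $V$ in the unfolding. The two images of the edge $vp$ bound a closed circular sector of radius $|p-v|$ and angle $\kappa(v)$, which is complementary near $V$ to the faces at $v$. We call this sector the \emph{gap} at $v$.

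A \emph{marked point} of $(P,T)$ is a pair $(X,x)\in\R^2\times P$ of one of two kinds. It is of the \emph{first kind} if $X$ is an image of $x$ in the unfolding. It is of the \emph{second kind} if
\begin{equation}\label{eq:second}
X=V+t(Z-V),\qquad x=v+t(p-v),\qquad 0\leq t\leq 1,
\end{equation}
where $v$ is a leaf with neighbor $p$, and $Z$ lies on the arc of the gap at $v$. Marked points $(X,x)$, $(Y,y)$ are \emph{separated} if $|X-Y|\geq|x-y|$. We say that $(P,T)$ is \emph{strongly expansive} if any two of its marked points are separated. Since $|Z-V|=|p-v|$, the quantity $|X-Y|^2-|x-y|^2$ is an affine function of the parameter $t$ in \eqref{eq:second}. So we have:

\begin{lem}\label{lem:affine}
If a pair $(Y,y)$ is separated from the marked point \eqref{eq:second} for $t=0$ and for $t=1$, then it is so for all $t\in[0,1]$. \qed
\end{lem}

\subsection{Angles and sections}
If two segments in $P$ emanate from a common point, then each of the two angles which they form within $P$ is at least as large as their angle in $\R^3$. This is the triangle inequality on the unit sphere, and it has two consequences for us.

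\begin{lem}\label{lem:gap}
Let $v$ be a leaf of $T$ with neighbor $p$, let $vx$ be a segment in a face of $P$ with image $VX$, and let $Z$ lie on the arc of the gap at $v$. Then
$$
\angle(X-V,Z-V)\geq\angle(x-v,p-v).
$$
\end{lem}
\begin{proof}
Rotate $X-V$ toward $Z-V$, in either sense. On the way we sweep out one of the two angles between $vx$ and $vp$ within $P$.
\end{proof}

\begin{lem}\label{lem:section}
Let $\Pi$ be a plane which meets the interior of $\conv(P)$, and $\sigma$ be an arc of the convex polygon $\Pi\cap P$ whose interior is disjoint from $T$. Then $\sigma$ unfolds to a polygonal arc with the same side lengths, each of whose angles is at least as large as the corresponding angle of $\sigma$. \qed
\end{lem}

Here the angles of a polygonal arc are measured in $[0,\pi]$. We will combine the last lemma with the polygonal form of the comparison theorem of Schur and Schmidt, which extends Cauchy's arm lemma. For a proof see \cite{orourke:arm}. The idea of applying it to planar sections of a polyhedron is due to O'Rourke \cite{orourke:slice}.

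\begin{lem}[Schur--Schmidt]\label{lem:bow}
Let $\sigma$ be an arc of a convex polygon, and $\ol\sigma$ be a planar polygonal arc with the same side lengths, each of whose angles is at least as large as the corresponding angle of $\sigma$. Then the end points of $\ol\sigma$ are at least as far apart as those of $\sigma$. \qed
\end{lem}

\section{Unfoldings Along a Star}\label{sec:stars}

The following result is the base of our induction. It rests on the observation that a generic plane through the center of a star meets the star nowhere else.

\begin{prop}\label{prop:star}
If all edges of $T$ contain a common vertex $p$, then $(P,T)$ is strongly expansive.
\end{prop}
\begin{proof}
By Lemma \ref{lem:affine} we need only consider marked points of the first kind, and marked points $(Z,p)$ where $Z$ lies on the arc of a gap. Any two of the latter are trivially separated.

Let $(X,x)$, $(Y,y)$ be of the first kind. By continuity, we may assume that $x$, $y$ are generic interior points of faces. If they lie in the same face there is nothing to prove. Otherwise, the plane $\Pi$ through $p$, $x$, $y$ meets the interior of $\conv(P)$ and contains no vertex except $p$. Thus $\Pi\cap T=\{p\}$. Now apply Lemmas \ref{lem:section} and \ref{lem:bow} to the arc of $\Pi\cap P$ which joins $x$ to $y$ and avoids $p$.

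It remains to compare $(X,x)$ with $(Z,p)$, where $Z$ lies on the arc of the gap at a leaf $v$. Again let $x$ be a generic interior point of a face. If this face contains the edge $pv$, then $|X-Z|\geq|x-p|$ by Lemma \ref{lem:gap} and the law of cosines. Otherwise, the plane through $p$, $v$, $x$ cuts $P$ in a convex polygon which meets $T$ only in its side $pv$. Let $\sigma$ be the arc of this polygon which runs from $p$ through $v$ to $x$. Let $\ol\sigma$ consist of the segment $ZV$, followed by the image of the part of $\sigma$ from $v$ to $x$. By Lemmas \ref{lem:gap} and \ref{lem:section}, these arcs satisfy the hypothesis of Lemma \ref{lem:bow}. So again $|X-Z|\geq|x-p|$.
\end{proof}

\section{Truncations and Trihedral Trees}\label{sec:truncation}

The aim of this section is to extend Proposition \ref{prop:star} as follows.

\begin{prop}\label{prop:trihedral}
If $T$ is trihedral, then $(P,T)$ is strongly expansive.
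\end{prop}

We argue by induction on the number of inner edges. If there are none, then $T$ is a star and we are done. So assume that $T$ has an inner edge, and that the proposition holds for trees with fewer inner edges. We will exhibit $P$ as a truncation of a simpler polyhedron $P'$, and show that the new faces unfold into the room vacated by the truncation together with a gap of $P'$.

\subsection{The cone of an inner edge}
Let $e$ be an inner edge with bond $\{e,e',e''\}$. These three edges are pairwise disjoint. Otherwise one of the two classes of $e$ would contain at most two of their ends, and therefore no other vertices, by $3$-connectivity. Since $e$ is an inner edge, this class would have exactly two vertices. But then at least four edges would leave it.

Since both classes are connected, the bond corresponds to a cycle in the dual graph. So there are faces $F'$, $F''$, $B$ of $P$ with
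$$
e=F'\cap F'',\qquad e'=F'\cap B,\qquad e''=F''\cap B.
$$
The planes of these faces have exactly one common point in projective space. Strong expansiveness passes to limits of realizations, because marked points vary continuously. Hence, after a projective transformation close to the identity, we may assume that this point $o$ lies in $\R^3$ for every inner edge. The three planes then bound a solid trihedral cone $C\supset P$ with apex $o$. The edges $e$, $e'$, $e''$ lie on the three rays of $C$, and do not contain $o$ since they are disjoint.

A plane through interior points of $e$, $e'$, $e''$ cuts $C$ in a triangle whose sides lie in $F'$, $F''$, $B$. So it meets no other edge of $P$, and separates the two classes of $e$. We call the class on the side of $o$ \emph{near}, and the other one \emph{far}. Remove the part of $\conv(P)$ on the near side of the plane, and replace it by the corresponding part of $C$. The result is convex, since $\conv(P)$ agrees with $C$ in a neighborhood of the triangle. Let $P'$ be its boundary. The vertices of $P'$ are $o$ and the far vertices of $P$, and the latter keep their curvatures. Therefore the near class has total curvature $\kappa(o)<2\pi$, while the far class has total curvature greater than $2\pi$.

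\subsection{The polyhedra $P'$ and $P''$}
The inner edges form a subtree of $T$, which has at least two leaves. Each leaf $p$ of this subtree lies on just one inner edge, and one class of that edge consists of $p$ and the leaves of $T$ adjacent to $p$. These classes are disjoint for different $p$, so at most one of them is far. We fix $p$, and its inner edge $e$, so that the class of $p$ is near.

The edge graph of $P'$ arises from $G$ by contracting the near class to $o$. This turns $T$ into a spanning tree $T'$ of $P'$ with a leaf at $o$, whose edge passes through $p$. The inner edges of $T'$ are those of $T$ other than $e$, and their bonds are unchanged. Thus
\begin{equation}\label{eq:induction}
(P',T')\ \text{is strongly expansive.}
\end{equation}

Next choose interior points $u'\in e'$, $u''\in e''$, and let $\Pi$ be the plane through $p$, $u'$, $u''$. It meets $P$ in the boundary of the triangle $pu'u''$, which contains no vertex of $P$ except $p$. The \emph{near side} of $\Pi$ is the open half-space containing $o$. Let $P''$ be the boundary of the polytope which $\Pi$ cuts from $\conv(P)$ on this side. The vertices of $P''$ are $u'$, $u''$, and the near vertices of $P$. So the edges of $P''$ at $p$ form a spanning star $T''$, and by Proposition \ref{prop:star},
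\begin{equation}\label{eq:cap}
(P'',T'')\ \text{is strongly expansive.}
\end{equation}

Position the unfoldings of $P$, $P'$, $P''$ so that they agree on the plane of $B$. Each uncut edge of $P'$ or $P''$, apart from $u'u''$, lies along an uncut edge of $P$. Further, the triangle $pu'u''$ is attached to the rest of $P''$ only along $u'u''$. So all other faces of $P'$ and $P''$ are unfolded by the same motions as the corresponding faces of $P$. It follows that a marked point $(X,x)$ of $P$ is a marked point of $P''$ if $x$ lies on the near side of $\Pi$ or on $\Pi$, and is a marked point of $P'$ otherwise.

\subsection{The main estimate}
The next lemma is the only link between \eqref{eq:induction} and \eqref{eq:cap} which we need.

\begin{lem}\label{lem:link}
Let $(X,x)$ be a marked point of $P$ with $x$ on the near side of $\Pi$, and $(Z,z)$ be a marked point of $P'$ with $z\in\Pi$. Then $|X-Z|\geq|x-z|$.
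\end{lem}
\begin{proof}
If $(Z,z)$ is of the first kind, then it is also a marked point of $P''$, and \eqref{eq:cap} applies. So assume that it is of the second kind. Take $o$ as the origin of $\R^3$, and its image as the origin of $\R^2$. Then $z=p$, and $Z=|p|E$ where $E$ is a unit vector pointing into the gap of $P'$ at $o$.

By Lemma \ref{lem:affine} and continuity, we may assume that $(X,x)$ is of the first kind and $x$ is a generic interior point of a face. If this face is $F'$, $F''$, or $B$, then \eqref{eq:induction} applies. So we may assume that $x\in\inte(C)$, and that the plane through $o$, $p$, $x$ contains no vertex of $P''$ except $p$. This plane crosses $u'u''$ at an interior point $q$. It meets $P''$ in a convex polygon which has $pq$ as a side and lies in the triangle $opq$. The other side of this polygon at $q$ lies in $B$, and hence on the segment $oq$. Write
$$
p=|p|\,\rho,\qquad q=|q|\,r,\qquad w:=\frac{p-x}{|p-x|},
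$$
and let $|q|R$ be the image of $q$ in $\R^2$. Thus $\rho$, $r$, $w$, $R$ are unit vectors.

Let $\sigma$ be the arc of our polygon which runs from $x$ to $q$ and avoids $p$. Let $\tau(s)$ and $\ol\tau(s)$ be the unit tangents of $\sigma$ and of its image, as functions of arclength. Their final values are $r$ and $R$. By convexity, the vectors
$$
w,\quad \rho,\quad r,\quad \tau(s),\quad -w
$$
occur in this order along a half circle, and $\tau(s)$ turns monotonically toward $r$. So Lemma \ref{lem:section} yields
\begin{equation}\label{eq:turn}
\angle(\ol\tau(s),R)\leq\angle(\tau(s),r).
\end{equation}
Set $\gamma:=\angle(\rho,r)$, $\theta:=\angle(w,r)$, and $\psi:=\angle(E,R)$. Then $\angle(w,\rho)=\theta-\gamma$, and $\psi\geq\gamma$ by Lemma \ref{lem:gap}. Furthermore,
\begin{equation}\label{eq:sums}
p-x=|p|\rho-|q|r+\int\tau,\qquad Z-X=|p|E-|q|R+\int\ol\tau.
\end{equation}
There are two cases.

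\emph{(Case 1: $\psi\leq\theta$.)} Choose a unit vector $W\in\R^2$ with $\angle(W,R)=\theta$ and $\angle(W,E)=\theta-\psi$. Then $\angle(W,E)\leq\angle(w,\rho)$. Also, by \eqref{eq:turn},
$$
\angle(W,\ol\tau)\leq\theta+\angle(r,\tau)=\angle(w,\tau).
$$
Comparing the sums in \eqref{eq:sums} term by term, we obtain
$$
|Z-X|\geq\langle W,Z-X\rangle\geq\langle w,p-x\rangle=|p-x|.
$$

\emph{(Case 2: $\psi>\theta$.)} Since $\tau(s)$ lies between $r$ and $-\rho$, we have $\tau=ar-b\rho$ for nonnegative functions $a$, $b$. By \eqref{eq:turn}, $|\ol\tau-aR|\leq|\tau-ar|=b$. Put $\alpha:=|q|-\int a$ and $\beta:=\int b$. Then \eqref{eq:sums} gives
$$
x=\alpha r+\beta\rho,\qquad |X-\alpha R|\leq\beta.
$$
Since $x$ lies in the triangle $opq$, we have $\alpha\geq0$ and $\beta\leq|p|$. Consequently
\begin{align*}
|Z-X|\geq\langle E,Z-X\rangle&\geq|p|-\beta-\alpha\cos\psi\\
&\geq(|p|-\beta)\cos(\theta-\gamma)-\alpha\cos\theta\\
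&=\langle w,p-x\rangle=|p-x|.\qedhere
\end{align*}
\end{proof}

\subsection{The inductive step}
We may now finish the argument.

\begin{proof}[Proof of Proposition \ref{prop:trihedral}]
Let $\Omega\subset\R^2$ consist of all $Z$ such that $(Z,z)$ is a marked point of $P'$ for some $z$ on the near side of $\Pi$ or on $\Pi$. Thus $\Omega$ is a closed disk, composed of three triangles and a circular sector which fit together around the image of $o$. The points of $\partial\Omega$ are marked by points of $\Pi$, and those of $\inte(\Omega)$ by points on the near side.

Consider the set of marked points $(X,x)$ of $P$ with $x$ on the near side of $\Pi$. This set is connected: the faces of $P''$ other than $pu'u''$ are joined by uncut edges which meet the near side, and each gap is attached to its leaf. For these marked points $X\notin\partial\Omega$, by Lemma \ref{lem:link}. Also $X\in\inte(\Omega)$ when $x$ is an interior point of $B$. Hence $X\in\inte(\Omega)$ for all of them.

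Now let $(Y,y)$ be a marked point of $P$ with $y$ strictly on the far side of $\Pi$. Then $Y\notin\Omega$ by \eqref{eq:induction}. So the segment $XY$ contains a point $Z\in\partial\Omega$, which is marked by some $z\in\Pi$. By Lemma \ref{lem:link} and \eqref{eq:induction},
$$
|X-Y|=|X-Z|+|Z-Y|\geq|x-z|+|z-y|\geq|x-y|.
$$
By continuity this also holds when $x\in\Pi$. All other pairs of marked points of $P$ are separated by \eqref{eq:induction} or \eqref{eq:cap}.
\end{proof}

\section{Tetrahedral Frames in the Edge Graph}\label{sec:frames}

A \emph{frame} is a subgraph $H\subset G$ which is a subdivision of $K_4$. It has four \emph{branch vertices}, which are joined by six paths called its \emph{segments}, and it divides $P$ into four \emph{regions}. Here we find the frames needed for each of our theorems.

\subsection{Frames adapted to a tree}
We say that $H$ is \emph{adapted} to $T$ if its branch vertices can be labeled $a$, $b$, $c$, $d$ so that the segments $ab$, $bc$, $cd$ lie in $T$. Recall that each edge of $G$ outside $T$ forms a unique cycle with $T$, its \emph{fundamental cycle}.

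\begin{lem}\label{lem:cycle}
If a fundamental cycle $Z$ has at least four vertices and does not bound a face, then there is a frame adapted to $T$.
\end{lem}
\begin{proof}
Call a pair of nonconsecutive vertices of $Z$ a \emph{diagonal}. Two diagonals \emph{cross} if their four ends are distinct and alternate along $Z$. A diagonal is a \emph{link} if its ends are joined by a path in $G$ which is otherwise disjoint from $Z$. It is a \emph{left} or \emph{right} link, or both, according to the sides of $Z$ on which such paths exist. It suffices to find a left link which crosses a right link. Indeed, the two paths then form a frame together with $Z$, and three of the four segments which make up $Z$ lie in $T$.

Every diagonal is crossed by a link, since deleting its ends does not disconnect $G$. Further, each side of $Z$ contains a chord of $Z$ or a vertex of $G$. A vertex is joined to three vertices of $Z$ by paths on its side, and two of these three are nonconsecutive. So there exist both left and right links.

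Thus we need only show that any two links are connected by a chain of crossings. Let $\mathcal{L}$ be a maximal set of links connected in this way, and $S$ be the set of their ends. Then $|S|\geq4$. If a link $\delta$ is not in $\mathcal{L}$, then $S$ lies in one of the two closed arcs of $Z$ determined by $\delta$. This is because each member of $\mathcal{L}$ lies in exactly one of these arcs, and crossing members lie in the same arc. Suppose that such a link $\delta$ exists. Then some vertex of $Z$ is not in $S$, and the two points $x$, $y$ of $S$ which flank it form a diagonal. A link which crosses $\{x,y\}$ has an end outside $S$, so it is not in $\mathcal{L}$. But it strictly separates $x$ from $y$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:adapted}
If $T$ is not trihedral, then there is a frame adapted to $T$.
\end{prop}
\begin{proof}
Suppose that there is no adapted frame, and let $Z$ be a fundamental cycle which does not bound a face. By Lemma \ref{lem:cycle}, $Z$ is a triangle $bcd$, say with $bc$, $cd\subset T$. We claim that $b$ is a leaf. Otherwise $T$ has an edge $ab$ with $a\notin Z$. By Menger's theorem there are three paths from $a$ to $b$, $c$, $d$ which meet only at $a$. Replacing the first path by the edge $ab$, and adding $Z$, we obtain an adapted frame. So $b$ is a leaf, and likewise $d$ is a leaf. In particular, $Z$ contains no inner edge.

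Now let $e$ be an inner edge. The other edges in its bond are those whose fundamental cycles contain $e$. These cycles are distinct, and we have just seen that they all bound faces. Since $e$ lies on only two faces, its bond has three edges. Thus $T$ is trihedral.
\end{proof}

\subsection{Stable frames}
A \emph{bridge} of a frame $H$ is either an edge outside $H$ with both ends in $H$, or a component of $G$ minus the vertices of $H$, together with the edges which join it to $H$. Its \emph{attachments} are its vertices in $H$. A bridge is \emph{stable} if its attachments do not all lie on one segment, and $H$ is \emph{stable} if all its bridges are. The following is a case of a well-known rerouting lemma, which goes back to Tutte.

\begin{prop}\label{prop:stable}
Any two vertices $a$, $b$ of $G$ are branch vertices of a stable frame.
\end{prop}
\begin{proof}
Take three internally disjoint paths from $a$ to $b$. At least two of them have interior vertices. Since $G-\{a,b\}$ is connected, some path joins the interiors of two of them and is otherwise disjoint from all three. This gives a frame with $a$, $b$ among its branch vertices. Of all such frames, let $H$ have the largest number of edges in its stable bridges.

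Suppose that some bridges have all their attachments on a segment $W$. The \emph{span} of such a bridge is the open arc of $W$ between its extreme attachments. It contains a vertex, since $G$ is $3$-connected and has no multiple edges. Let $I$ be a component of the union of these spans. An unstable bridge with an attachment in $I$ has all its attachments in the closure of $I$. Since the two ends of $I$ do not disconnect $G$, some stable bridge has an attachment in $I$, and therefore in the span $J$ of an unstable bridge. Reroute $W$ through this unstable bridge, so as to bypass $J$.

The stable bridges with no attachment in $J$ remain stable bridges. The others merge with $J$ into a single bridge, which is attached at both ends of $J$ and at a vertex off the new segment. This bridge is stable too, since two segments share at most one vertex. So the number of edges in stable bridges has increased, which is a contradiction.
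\end{proof}

\section{Degenerations to a Tetrahedron}\label{sec:limits}

Let $H$ be a frame, and $\Delta$ be any tetrahedron with vertices $p_1,\dots,p_4$. Label the branch vertices of $H$ by $1,\dots,4$, so that the segments and regions of $H$ correspond to the edges and faces of $\Delta$. We define a map $\phi$ from the vertices of $G$ to $\R^3$ as follows. Set $\phi(i):=p_i$, space the vertices of each segment evenly along the corresponding edge of $\Delta$, and place each remaining vertex at the barycenter of its neighbors. By the maximum principle this determines $\phi$ uniquely, and the vertices in each closed region of $H$ are mapped to the corresponding face of $\Delta$. We extend $\phi$ linearly to the edges of $G$.

\subsection{Realizations close to $\phi$}
The idea of realizing a polyhedron by slightly breaking the faces of a tetrahedron is due to Barnette and Gr\"unbaum \cite{bg}. We need a version in which the frame and the limit are prescribed.

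\begin{prop}\label{prop:limit}
There are realizations $P_n$ of $P$ in which each vertex $v$ converges to $\phi(v)$, and the outward unit normals of the faces in each region of $H$ converge to that of the corresponding face of $\Delta$.
\end{prop}

The proof uses the following theorem of Lov\'asz \cite{lovasz}, which builds on his work with Schrijver \cite{ls}.

\begin{lem}[Lov\'asz]\label{lem:lovasz}
Let $M$ be a symmetric matrix indexed by the vertices of $G$, with $M_{vw}<0$ for adjacent vertices and $M_{vw}=0$ for distinct nonadjacent vertices. Suppose that $M$ has exactly one negative eigenvalue, counted with multiplicity, and that its kernel is $3$-dimensional. Let $u_v\in\R^3$ be vectors whose three coordinates, as functions of $v$, form a basis of the kernel. Then there is a convex polyhedron $Q$, combinatorially dual to $P$, such that the face dual to $v$ has outward normal $u_v$, and the edge dual to $vw$ has length $|M_{vw}|\,|u_v\times u_w|$. \qed
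\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
We may assume that $\sum p_i=0$.

\emph{(Part I: The matrix.)} Suppose that the segment $ij$ has $n_{ij}$ edges. Give each of them the weight $n_{ij}t_{ij}$, and give the edges outside $H$ the weight $\epsilon$. Here $t=(t_{ij})\in\R^6$ is close to $\mathbf{1}:=(1,\dots,1)$. Let $L$ be the weighted Laplacian,
$$
(L\xi)_v:=\sum_{w}\omega_{vw}(\xi_v-\xi_w),
$$
where $w$ ranges over the neighbors of $v$, and $\omega_{vw}$ are the weights. Given $\xi_1,\dots,\xi_4$, consider the equations $(L\xi)_v=0$ at the nonbranch vertices. Divide the equations at the vertices outside $H$ by $\epsilon$. The resulting system depends smoothly on $(\epsilon,t)$. For $\epsilon=0$ it is the system which defined $\phi$, and so it is nonsingular. Hence its solution $\xi$ depends smoothly on $(\epsilon,t)$ near $(0,\mathbf{1})$.

For this solution write $(L\xi)_i=\sum_j S_{ij}\xi_j$, where $1\leq i,j\leq4$. When $\epsilon=0$ we have $S_{ij}=-t_{ij}$ for $i\neq j$. So, by the implicit function theorem, there exists $t(\epsilon)\to\mathbf{1}$ such that $S_{ij}=-1$ for all $i<j$. From now on let $\epsilon>0$ be small and $t=t(\epsilon)$. The block of $L$ indexed by the nonbranch vertices is positive definite, and $S$ is its Schur complement. Thus $S$ is symmetric, and its rows add up to zero. Hence $S=4I-J$, where all entries of $J$ equal $1$.

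Let $M$ be obtained from $L$ by subtracting $4$ from the diagonal entries at the branch vertices. The Schur complement then becomes $-J$, which has eigenvalues $-4,0,0,0$. So $M$ has exactly one negative eigenvalue, and its kernel consists of the solutions $\xi$ above with $\xi_1+\dots+\xi_4=0$. Consequently Lemma \ref{lem:lovasz} applies to the vector valued solution $u$ with $u_i=p_i$, and yields a polyhedron $Q_\epsilon$. Note that $u_v\to\phi(v)$ as $\epsilon\to0$.

\emph{(Part II: The limit.)} Let $q_f$ be the vertex of $Q_\epsilon$ dual to the face $f$ of $P$. The length of an edge of $Q_\epsilon$ tends to a positive limit if it is dual to an edge of $H$, and tends to zero otherwise. So, after translations and along a sequence $\epsilon_n\to0$, all points $q_f$ with $f$ in a region $A$ converge to one point $q_A$, and the four points $q_A$ are distinct.

For each $i$, the three points $q_A$ with $i\in A$ lie on a plane with outward normal $p_i$ which supports all four. The fourth point is not on this plane, for then it would lie on all four planes and coincide with the other points. Thus the $q_A$ span a tetrahedron with outward normals $p_i$. After a fixed translation and dilation, we may assume that $\langle p_i,q_A\rangle=1$ for $i\in A$. In other words, this tetrahedron is the polar of $\Delta$.

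For large $n$, $Q_{\epsilon_n}$ encloses the origin, and its polar $P_n$ is a realization of $P$. The face $f$ of $P_n$ has outward normal $q_f$, and each vertex $v$ of $f$ lies at $u_v/\langle u_v,q_f\rangle$. If $f$ lies in the region $A$, then $q_f\to q_A$ and $\langle u_v,q_f\rangle\to\langle\phi(v),q_A\rangle=1$, which completes the proof.
\end{proof}

\subsection{The limit for a stable frame}
In general $\phi$ may collapse some edges and faces. This does not occur for stable frames, due to Tutte's embedding theorem \cite{tutte}. We use it in the following form \cite{ggt}. Suppose that one face of a $3$-connected planar graph is mapped to a strictly convex polygon, and every other vertex is a convex combination of all its neighbors, with positive coefficients. Then the straight line drawing of the graph is an embedding with convex faces.

\begin{prop}\label{prop:embedding}
If $H$ is stable, then $\phi$ embeds $G$ in $\Delta$, and the faces of $P$ correspond to convex polygons which tile $\Delta$.
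\end{prop}
\begin{proof}
Consider the part of $G$ in one closed region of $H$, say the one which corresponds to the triangle $p_1p_2p_3$. Take the centroid of this triangle as the origin of its plane. Suppress each nonbranch vertex on the boundary of the region which has no edge leading into the region. By stability this creates no multiple edges. Next add three mutually adjacent vertices $s_i:=-3p_i$, and join $s_i$ to all remaining vertices on the closed side opposite to $p_i$. We obtain a planar graph with outer face $s_1s_2s_3$.

This graph is $3$-connected. Indeed, the subgraph formed by the boundary cycle and the new edges arises from an octahedron by repeatedly subdividing an edge and joining the new vertex to a third one. So it is $3$-connected. Each other vertex is joined to it by three paths which meet only at that vertex.

Each vertex inside the region is the barycenter of its neighbors. So it is a convex combination of all attachments of its bridge, with positive coefficients. By stability, it therefore lies in the open triangle. Likewise, no chord has both ends on one side. Hence each remaining vertex in the interior of a side has neighbors in both directions along that side, and strictly on both sides of its line. The corner $p_1$ has neighbors in the directions $p_2-p_1$, $p_3-p_1$, which add up to $-3p_1$, and $s_2-p_1$, $s_3-p_1$, which add up to $p_1$. The other corners are similar. Thus every boundary vertex lies in the interior of the convex hull of its neighbors, and Tutte's theorem applies.
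\end{proof}

\subsection{Unfoldings of $P_n$}\label{subsec:motions}
To pass to the limit in an unfolding, we describe it in terms of rigid motions. Identify $\R^2$ with a horizontal plane in $\R^3$. For each face $f$ of $P_n$, let $\Psi_f$ be the proper rigid motion of $\R^3$ which carries $f$ to its place in the unfolding along $T$, with its outward normal pointing up. We keep the unfoldings in a bounded set and pass to a subsequence, so that every $\Psi_f$ converges.

If faces $f$, $g$ share an edge $e$, let $R_{fg}$ be the rotation about $e$ which takes the outward normal of $g$ to that of $f$. Set
$$
h_{fg}:=\Psi_f\,R_{fg}\,\Psi_g^{-1}.
$$
By definition of an unfolding, $h_{fg}$ is the identity when $e\not\subset T$. Proposition \ref{prop:limit} immediately yields:

\begin{lem}\label{lem:rotations}
If $e\not\subset H$, then $R_{fg}$ converges to the identity. If $e\subset H$, then $R_{fg}$ converges to the corresponding rotation about an edge of $\Delta$. \qed
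\end{lem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

Proposition \ref{prop:trihedral} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. So it remains to find an overlapping realization when $T$ is not trihedral.

\subsection{An overlapping tetrahedron}
It is well known that a tetrahedron may overlap when it is cut along a path \cite[p.\ 314]{do:book}. We include an example for completeness.

\begin{lem}\label{lem:tetra}
There is a tetrahedron $\Delta$ with vertices $a$, $b$, $c$, $d$ whose unfolding along the path $abcd$ overlaps.
\end{lem}
\begin{proof}
Start with the flat tetrahedron given by
$$
c=(-3,0),\qquad a=(-1,\eta),\qquad b=(1,\eta),\qquad d=(3,0),
$$
for small $\eta>0$. In its unfolding the faces $acd$ and $abd$ may be left in place. Then $abc$ is reflected in the line $ac$, which takes $b$ to a point $b'$, and $bcd$ is reflected in the line $bd$, which takes $c$ to a point $c'$. If we divide the second coordinate by $\eta$ and let $\eta\to0$, then the edges $ab'$ and $bc'$ converge to the segments from $(-1,1)$ to $(1,3)$, and from $(1,1)$ to $(-3,6)$. These cross transversely at an interior point. So the images of $abc$ and $bcd$ overlap for small $\eta$. The unfolding depends continuously on the edge lengths, so the overlap persists when $b$ is lifted slightly out of the plane.
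\end{proof}

\subsection{Transferring the overlap to $P$}
By Proposition \ref{prop:adapted} there is a frame $H$ whose segments $ab$, $bc$, $cd$ form a path $\Gamma\subset T$. Let $P_n$ be the realizations given by Proposition \ref{prop:limit} for this frame and the tetrahedron of Lemma \ref{lem:tetra}. We use the notation of Section \ref{subsec:motions}. The next lemma says that all cuts off $\Gamma$ close up in the limit.

\begin{lem}\label{lem:close}
If the common edge of $f$ and $g$ is not in $\Gamma$, then $h_{fg}$ converges to the identity.
\end{lem}
\begin{proof}
Let $v$ be a nonbranch vertex, and $f_1,\dots,f_k$ be the faces around it. Their normals converge to the normals of at most two faces of $\Delta$. So $\kappa(v)\to0$. The product
$$
h_{f_1f_2}h_{f_2f_3}\cdots h_{f_kf_1}=\Psi_{f_1}\,R_{f_1f_2}R_{f_2f_3}\cdots R_{f_kf_1}\,\Psi_{f_1}^{-1}
$$
is a rotation by $\pm\kappa(v)$ about the vertical line through $\Psi_{f_1}(v)$, and therefore converges to the identity. Hence, if the conclusion of the lemma holds for all edges at $v$ but one, then it holds for that edge as well. It holds for all edges outside $T$. Furthermore, $T$ may be reduced to $\Gamma$ by removing one leaf at a time, and none of the removed vertices is a branch vertex. So the lemma follows by induction.
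\end{proof}

By Lemmas \ref{lem:rotations} and \ref{lem:close}, the motions $\Psi_f$ have the same limit for all faces $f$ in one region of $H$. Moreover, the four limiting motions unfold $\Delta$ along the path $abcd$.

Each face of $P_n$ converges to a convex, possibly degenerate, polygon in the corresponding face of $\Delta$. These polygons cover $\Delta$, since $P_n\to\Delta$. The images of two faces of $\Delta$ intersect in a set of positive area, so the same is true for two of these polygons. Consequently the images of the corresponding faces of $P_n$ share an interior point for large $n$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:zipper}}\label{sec:proof2}

Here we let $\Delta$ be a regular tetrahedron. Akiyama \cite{akiyama} observed that every unfolding of $\Delta$ tiles the plane, even when the cuts cross its faces. We also need to know that the boundary of the tile does not touch itself.

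\begin{lem}\label{lem:regular}
Let $\gamma\colon[0,1]\to\Delta$ be a simple polygonal arc which contains all four vertices, and whose ends are vertices. Then the boundary of the unfolding of $\Delta$ along $\gamma$ is a simple closed curve.
\end{lem}
\begin{proof}
Let $\mathcal{G}$ be the group generated by the half-turns about the points of an equilateral triangular lattice. Then $\Delta$ is isometric to $\R^2/\mathcal{G}$. The projection $\pi\colon\R^2\to\Delta$ maps the lattice to the vertices, and is a regular covering elsewhere. Since $\Delta-\gamma$ is simply connected and contains no vertex, it lifts to $\R^2$. This lift is the unfolding. So its boundary consists of two arcs $\gamma_-$, $\gamma_+$ with common ends, such that $\pi\circ\gamma_\pm=\gamma$. As $\gamma$ is simple, we only need to check that $\gamma_-(t)\neq\gamma_+(t)$ for $0<t<1$.

Suppose that $\gamma$ passes through the other two vertices at times $t_1<t_2$. On each of the intervals $[0,t_1]$, $[t_1,t_2]$, $[t_2,1]$, the arcs $\gamma_\pm$ differ by a fixed element of $\mathcal{G}$. On the first interval this element is the half-turn about $\gamma_-(0)$, because the total angle of $\Delta$ at a vertex is $\pi$. It has no other fixed point, so $\gamma_-\neq\gamma_+$ on $(0,t_1]$. Similarly $\gamma_-\neq\gamma_+$ on $[t_2,1)$. In particular, the element for the middle interval is not the identity. So it can fix only a lattice point, and $\gamma_-\neq\gamma_+$ on $(t_1,t_2)$ as well.
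\end{proof}

By Proposition \ref{prop:stable} there is a stable frame $H$ with $a$, $b$ among its branch vertices. Let $P_n$ be the realizations given by Proposition \ref{prop:limit}, and $T$ be a Hamiltonian path from $a$ to $b$. By Proposition \ref{prop:embedding}, the arc $\phi(T)$ satisfies the hypothesis of Lemma \ref{lem:regular}, and the faces of $P_n$ converge to convex polygons which tile $\Delta$. Since $\Psi_g=\Psi_fR_{fg}$ across every uncut edge, Lemma \ref{lem:rotations} shows that the unfoldings of $P_n$ along $T$, suitably positioned, converge face by face to the unfolding of $\Delta$ along $\phi(T)$.

Thus the boundary polygons of these unfoldings converge, vertex by vertex, to a simple closed polygon whose sides have positive length. So they are simple for large $n$. An unfolding whose boundary is simple is itself simple \cite[Sec.\ 4]{ghomi}. Finally, there are only finitely many paths $T$, so a single large $n$ serves for all of them. \qed

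\end{document}
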